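\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Random degrees and degrees of categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\res}{\upharpoonright}
\newcommand{\es}{\emptyset}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\maketitle

\begin{abstract}
The \emph{degree of categoricity} of a computable structure, when it
exists, is the least Turing degree that computes an isomorphism from
the structure onto each of its computable copies. Anderson and Csima
proved, by a finite injury argument relative to $\es'$, that some
$\Sigma^0_2$ degree is not the degree of categoricity of any structure.

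We give a short proof that uses no priority argument. By the zero-one
law, no weakly 2-random degree is a degree of categoricity, and the
leftmost point outside a suitable open class is a weakly 2-random set
of $\Sigma^0_2$ degree. Separately, we obtain without injury an example
that is low for isomorphism, as the original one is.
\end{abstract}

\section{Introduction}

Two computable presentations of one structure need not be related by a
computable isomorphism. One way to measure how far apart they can be is
to ask which oracles suffice to match them up.

\begin{definition}
Let $\A$ be a computable structure. If the degree $\dg{d}$ computes an
isomorphism from $\A$ onto each computable copy of $\A$, then $\A$ is
called \emph{$\dg{d}$-computably categorical}. The least such $\dg{d}$,
if there is one, is the \emph{degree of categoricity of $\A$}. The
degrees that arise in this way are the \emph{degrees of categoricity}.
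\end{definition}

For instance, a finitely generated computable group has degree of
categoricity $\dg{0}$, since an isomorphism can be computed from its
values on the generators. The rational vector space of countably
infinite dimension has degree of categoricity $\dg{0}'$, which is what
it takes to decide linear dependence in an arbitrary computable copy.

The notion is due to Fokina, Kalimullin and Miller \cite{FKM}, who
realized every degree that is d.c.e.\ in and above some $\dg{0}^{(n)}$.
Csima, Franklin and Shore \cite{CFS} carried this into the transfinite,
and proved that only hyperarithmetical degrees can occur. Anderson and
Csima \cite{AC} found much simpler degrees that do not occur. They ruled
out the noncomputable hyperimmune-free degrees and the degrees of sets
that are 2-generic relative to a perfect tree. Their main result
\cite[Theorem 6.1]{AC} is that even a $\Sigma^0_2$ degree can fail to be
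a degree of categoricity. This is sharp, as Csima and Ng \cite{CN} have
since realized every $\Delta^0_2$ degree.

The proof in \cite{AC} builds a noncomputable set that is, in the later
terminology of Franklin and Solomon \cite{FS}, \emph{low for
isomorphism}: whenever it computes an isomorphism between two computable
structures, they are computably isomorphic. The construction is a finite
injury argument relative to $\es'$. One family of requirements either
spoils a potential isomorphism or replaces it by a computable one, and
a second family makes the set noncomputable.

We use a random set instead. Martin-L\"of random sets are never low for
isomorphism \cite{FS}, so they cannot meet these requirements. But, as
is pointed out in \cite[Section 4]{AC}, it is enough that the
isomorphisms can be found by some other oracle that does not compute the
given set. For a weakly 2-random set, almost every oracle will do. Thus
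no isomorphism has to be built or spoiled, and no separate step is needed
for noncomputability. The tools are standard in algorithmic randomness
(see \cite{BDL} for the use of zero-one laws in the Turing degrees),
though we are not aware of an earlier application of them to this theorem.

In section \ref{ransec} we show that weakly 2-random degrees are not
degrees of categoricity. In section \ref{sigsec} we exhibit one that is
$\Sigma^0_2$, which completes the proof. Section \ref{lowsec} is a
supplement, not needed for the theorem, in which we recover lowness for
isomorphism as well.

\section{Notation}

Background on computability and randomness can be found in Downey and
Hirschfeldt \cite{DH} or Nies \cite{Nies}. A degree is $\Sigma^0_2$ if
it contains a $\Sigma^0_2$ set.

We identify subsets of $\omega$ with elements of $2^\omega$. The letters
$\alpha,\gamma,\sigma,\tau$ stand for finite binary strings, $X\res n$
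is the string of the first $n$ bits of $X$, and $\Phi_e$ is the $e$-th
Turing functional. For finite or infinite binary sequences, $u<_L v$
means that $u$ and $v$ disagree at a place where both are defined, and
that $u$ has a $0$ at the first such place. This relation is transitive.
The \emph{left cut} of $X$ is
\[
L(X)=\{\sigma \mid \sigma<_L X\}.
\]
We have $L(X)\equiv_T X$, since $X(n)=1$ if and only if
$(X\res n)0\in L(X)$.

Let $\mu$ be the uniform measure on $2^\omega$. A $\Sigma^0_1$ class $U$
is the union of a computable increasing sequence of clopen classes
$U[s]$. Hence ``$\mu(U)>q$'' is a $\Sigma^0_1$ statement, uniformly in
an index for $U$ and the rational $q$. A $\Pi^0_2$ class is the
intersection of a uniformly $\Sigma^0_1$ sequence of classes, which may
be taken to be decreasing. We use \emph{Kolmogorov's zero-one law}: a
Borel class that is closed under changing finitely many bits has measure
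$0$ or $1$.

Structures are in a computable language, finite or infinite, and have
domain $\omega$. No degrees are lost by this convention, since finite
structures contribute only $\dg{0}$. A \emph{partial isomorphism} is a
partial map that preserves atomic formulas (including equalities) and
their negations. For computable structures $\A$ and $\B$, put
\[
I_e(\A,\B)=\{Y \mid \Phi_e^Y \text{ is an isomorphism from } \A
\text{ onto } \B\}.
\]
This is a $\Pi^0_2$ class: it is $\Pi^0_2$ to say that $\Phi_e^Y$ is
total and onto, and $\Pi^0_1$ to say that it is a partial isomorphism.

\section{Weakly 2-random}\label{ransec}

\begin{definition}
A set is \emph{weakly 2-random} if it belongs to no $\Pi^0_2$ class of
measure $0$.
\end{definition}

We apply this definition twice. If the degree of such a set $X$ were a
degree of categoricity, the first application would show that almost
every oracle computes $X$. The second shows that this is impossible.
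That step is an easy case of the theorem of de Leeuw, Moore, Shannon and
Shapiro \cite{LMSS} and Sacks \cite{Sacks} that nontrivial upper cones
are null, and we prove it directly.

\begin{theorem}\label{ranthm}
If $X$ is weakly 2-random, then its degree is not a degree of
categoricity.
\end{theorem}

\begin{proof}
Suppose $\deg(X)$ is the degree of categoricity of $\A$, and let $\B$ be
a computable copy of $\A$. For some $e$ the $\Pi^0_2$ class $I_e(\A,\B)$
contains $X$, and so has positive measure. The class
$\bigcup_e I_e(\A,\B)$ of all oracles that compute an isomorphism from
$\A$ onto $\B$ is closed under finite changes, so it has measure $1$ by
the zero-one law. There are only countably many $\B$, so $\A$ is
$\deg(Y)$-computably categorical for almost every $Y$. Since $\deg(X)$
is the least such degree, almost every $Y$ computes $X$.

We can therefore fix an index $i$ and a rational $q>0$ with
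$\mu\{Y \mid \Phi_i^Y=X\}>q$. The classes
\[
C_\sigma=\{Y \mid \Phi_i^Y(k)\!\downarrow\,=\sigma(k)
\text{ for all } k<|\sigma|\}
\]
are uniformly $\Sigma^0_1$, so
\[
P=\{Z \mid \mu(C_{Z\res n})>q \text{ for all } n\}
\]
is a $\Pi^0_2$ class, and it contains $X$. For each $n$, the classes
$C_\sigma$ with $|\sigma|=n$ are pairwise disjoint, so at most $1/q$ of
them have measure greater than $q$. Thus $\mu(P)\le 2^{-n}/q$ for every
$n$. So $P$ is null, contrary to the weak 2-randomness of $X$.
\end{proof}

\section{$\Sigma^0_2$ degree}\label{sigsec}

It remains to find a weakly 2-random set of $\Sigma^0_2$ degree. Such
sets are well known (see \cite{DH,Nies}), but we include the argument.
As in the usual proof that there is a left-c.e.\ Martin-L\"of random
set, we cover all the null classes by one small open class and take the
leftmost point outside it.

\begin{theorem}[Anderson and Csima \cite{AC}]\label{main}
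Some $\Sigma^0_2$ set has a degree that is not a degree of categoricity.
\end{theorem}

\begin{proof}
List the $\Pi^0_2$ classes as $P_e=\bigcap_n U_{e,n}$, where the
$U_{e,n}$ are $\Sigma^0_1$ uniformly in $e$ and $n$, and
$U_{e,n+1}\subseteq U_{e,n}$. Call the pair $(e,n)$ \emph{small} if
$\mu(U_{e,n})\le 2^{-e-2}$. This is a $\Pi^0_1$ condition. Let
\[
V=\bigcup\{U_{e,n} \mid (e,n) \text{ is small}\}.
\]
For fixed $e$ the classes $U_{e,n}$ are nested, so
$\mu(V)\le\sum_e 2^{-e-2}=1/2$. The complement of $V$ is thus closed and
nonempty. Let $X$ be its leftmost element. If $P_e$ is null, then
$\mu(U_{e,n})\to 0$, so some $(e,n)$ is small and $P_e\subseteq V$.
Hence $X$ is weakly 2-random. By Theorem \ref{ranthm}, the degree of
$L(X)\equiv_T X$ is not a degree of categoricity.

To see that $L(X)$ is $\Sigma^0_2$, let $K_\sigma$ be the clopen class
of all $Y$ such that $Y<_L\sigma$ or $Y$ extends $\sigma$. If
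$\sigma<_L X$, then every member of $K_\sigma$ is to the left of $X$, so
$K_\sigma\subseteq V$. Otherwise $X\in K_\sigma$, so
$K_\sigma\not\subseteq V$. By compactness, then, $\sigma\in L(X)$ if and
only if there are a number $s$ and a finite set $F$ of small pairs with
\[
K_\sigma\subseteq\bigcup_{(e,n)\in F}U_{e,n}[s].
\]
Inclusion of clopen classes is decidable and smallness is $\Pi^0_1$, so
this condition is $\Sigma^0_2$.
\end{proof}

\begin{remark}
Theorem \ref{ranthm} also supplies a natural example. Chaitin's halting
probability relative to $\es'$ is Martin-L\"of random relative to
$\es'$, hence weakly 2-random, and its left cut is c.e.\ in $\es'$ (see
\cite{DH}). So the degree of $\Omega^{\es'}$ is a $\Sigma^0_2$ degree
that is not a degree of categoricity.
\end{remark}

\section{Low for isomorphism}\label{lowsec}

The set built in \cite{AC} is low for isomorphism, although this is not
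part of the statement of their theorem. We show here that this extra
property does not require injury either. The section is independent of
the previous two.

We first isolate the amount of genericity that is needed. Let
$T\subseteq 2^{<\omega}$ be a perfect tree. A set $W\subseteq T$ is
\emph{dense in $T$} if every string in $T$ has an extension, not
necessarily proper, in $W$. A path \emph{meets} $W$ if it has an initial
segment in $W$. Below, $\Phi_e^\sigma$ is the finite function obtained by
running $\Phi_e$ with oracle $\sigma$ for $|\sigma|$ steps on each input
less than $|\sigma|$. The next proof is the forcing argument of
\cite[Sections 3 and 4]{AC} (see also \cite{FS}), arranged so that only
dense sets are used.

\begin{prop}\label{genprop}
Let $G$ be a path through the perfect tree $T$ that meets every
$\Sigma^0_2(T)$ set dense in $T$. Then $G\not\le_T T$, and whenever $G$
computes an isomorphism between two computable structures, $T$ computes
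one too. In particular, $\deg(G)$ is not a degree of categoricity.
\end{prop}

\begin{proof}
If $Z\le_T T$, the strings in $T$ that are not initial segments of $Z$
form a $T$-computable set, which is dense in $T$ because $T$ is perfect.
So $G\ne Z$.

Suppose $G\in I_e(\A,\B)$. Let $W$ consist of those $\sigma\in T$ such
that either $\Phi_e^\sigma$ is not a partial isomorphism from $\A$ to
$\B$, or
\[
\exists n\ \forall\tau\in T\ [\,\tau\supseteq\sigma\ \to\
n\notin\dom\Phi_e^\tau\cap\ran\Phi_e^\tau\,].
\]
This set is $\Sigma^0_2(T)$ and $G$ does not meet it, so some
$\alpha_0\in T$ has no extension in $W$. Given $\alpha_n\in T$ extending
$\alpha_0$, use $T$ to search for $\alpha_{n+1}\supseteq\alpha_n$ in $T$
such that $n$ is in both the domain and the range of
$\Phi_e^{\alpha_{n+1}}$. Since no $\alpha_n$ is in $W$, every search
succeeds and every $\Phi_e^{\alpha_n}$ is a partial isomorphism. Their
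union is a $T$-computable isomorphism from $\A$ onto $\B$.

Finally, a structure with degree of categoricity $\deg(G)$ would now be
$\deg(T)$-computably categorical, giving $G\le_T T$.
\end{proof}

A set that is 2-generic relative to $T$ satisfies the hypothesis, so
this includes \cite[Theorem 4.2]{AC}. For $T=2^{<\omega}$ the hypothesis
says that $G$ is \emph{weakly 2-generic}. That such a set can have a
$\Sigma^0_2$ left cut is the relativization of the known fact that
left-c.e.\ weakly 1-generic sets exist (see \cite[Section 4]{KST}). In
proving it we borrow from \cite{AC} the device of searching above
$\sigma1$ while continuing above $\sigma0$. We run all the searches at
once and take the rightmost path, so nothing is ever cancelled.

\begin{theorem}[implicit in \cite{AC}]
Some nonzero $\Sigma^0_2$ degree is low for isomorphism.
\end{theorem}

\begin{proof}
Let $W_0,W_1,\dots$ be the $\Sigma^0_2$ sets of strings, enumerated
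uniformly from $\es'$. Let $p_e(\sigma)$ be the first extension of
$\sigma1$ to be enumerated into $W_e$, if there is one. Starting from the
empty string $\gamma_0$, let $\gamma_{e+1}=p_e(\gamma_e)$ if this is
defined, and $\gamma_{e+1}=\gamma_e0$ otherwise. If $W_e$ is dense then
$\gamma_{e+1}\in W_e$, so $G=\bigcup_e\gamma_e$ is weakly 2-generic. By
Proposition \ref{genprop}, it is noncomputable and low for isomorphism.

To see that $L(G)$ is $\Sigma^0_2$, put $S_0=\{\gamma_0\}$ and
\[
S_{e+1}=\{\sigma0 \mid \sigma\in S_e\}\cup
\{p_e(\sigma) \mid \sigma\in S_e \text{ and } p_e(\sigma)\!\downarrow\}.
\]
These sets are uniformly c.e.\ in $\es'$. By induction,
$\gamma_e\in S_e$ and every other $\sigma\in S_e$ satisfies
$\sigma<_L\gamma_e$. Indeed, $<_L$ is preserved when either string is
extended, and $\gamma_e0<_L p_e(\gamma_e)$ when the latter is defined.
Therefore
\[
L(G)=\{\tau \mid \exists e\ \exists\sigma\in S_e\ [\tau<_L\sigma]\},
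\]
and this set is c.e.\ in $\es'$.
\end{proof}

\section{Conclusion}

Weak 2-randomness cannot be replaced by Martin-L\"of randomness in
Theorem \ref{ranthm}, since $\dg{0}'$ is a degree of categoricity and
contains Chaitin's $\Omega$. On the other hand, the proof uses little
about structures. It needs only countably many problems, each asking for
a function, such that ``$\Phi_e^Y$ is a solution'' is a $\Pi^0_2$
condition on $Y$. It therefore also shows that no weakly 2-random degree
is \emph{treeable} in the sense of Csima and Rossegger \cite{CR}, that
is, the least degree of a path through a computable subtree of
$\omega^{<\omega}$.

Every $\Sigma^0_2$ degree that is comparable with $\dg{0}'$ is a degree
of categoricity, by \cite{CN} and \cite{FKM}. Among those incomparable
with $\dg{0}'$, the arguments above exclude the weakly 2-random and the
weakly 2-generic ones. Which of the others are degrees of categoricity?

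\end{document}
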